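\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Met}{\mathbf{\Gamma}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ind}{\operatorname{Index}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of generic scarring]{A short proof of generic scarring along stable minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Zhou proved that, for a generic metric on a closed manifold of dimension $3\leq n+1\leq 7$, every connected, closed, embedded, $2$-sided, stable minimal hypersurface is a normalized varifold limit of minimal hypersurfaces whose areas and Morse indices diverge. We give a short proof of their theorem, based on one monotone conformal deformation. The proof also improves the logarithmic rate of convergence to a power of the area.
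\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $M^{n+1}$ be a closed manifold with $3\leq n+1\leq 7$. A sequence of minimal hypersurfaces \emph{scars} along a hypersurface $S$ if its areas diverge while its normalized varifolds converge to that of $S$. Song and Zhou \cite[Theorem 0.1]{SZ} showed that generically this happens along every stable $S$. The purpose of this paper is to give a simpler proof.

Unless otherwise stated, metrics are smooth, and hypersurfaces are smooth, closed, embedded and possibly disconnected. We write $[\Sigma]$ for the multiplicity one varifold of $\Sigma$, $\|\Sigma\|$ for its area, and $\|V\|$ for the mass of a varifold $V$. We fix any Riemannian metric on the Grassmannian bundle $G_n(M)$ and set
\[
\F(V,V')=\sup\big\{|V(f)-V'(f)| : \ f:G_n(M)\to[-1,1],\ \Lip(f)\leq 1\big\}.
\]
This distance metrizes the weak convergence of varifolds of mass one.

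\begin{theorem}[Generic scarring]\label{T:main}
Let $0<\alpha<\frac{n}{2(n+1)}$. There is a residual set of metrics $g$ on $M$, in the $C^\infty$ topology, with the following property. Every connected, $2$-sided, stable minimal hypersurface $S\subset(M,g)$ admits a sequence of minimal hypersurfaces $\Sigma_k\subset (M,g)$ such that
\begin{enumerate}[label=$(\roman*)$, itemsep=0.5em]
\item $\Sigma_k\cap S=\varnothing$,
\item $\|\Sigma_k\|\to\infty$,
\item $\ind(\Sigma_k)\,\|\Sigma_k\|^{-1}\to\|S\|^{-1}$,
\item $\displaystyle \F\Big(\frac{[S]}{\|S\|},\frac{[\Sigma_k]}{\|\Sigma_k\|}\Big)\leq\|\Sigma_k\|^{-\alpha}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{SZ} has $1/\log\|\Sigma_k\|$ on the right of $(iv)$. The versions of $\F$ in \cite{Pitts,SZ} are bounded by a constant multiple of ours, and $Cx^{-\alpha}\leq 1/\log x$ for large $x$. So that statement follows from Theorem \ref{T:main} by discarding finitely many $\Sigma_k$. We do not treat the further results of \cite{SZ} on immersed surfaces in $3$-manifolds.
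\end{remark}

\subsection*{Background and earlier work}

Irie--Marques--Neves \cite{IMN} obtained generic density of minimal hypersurfaces by perturbing the metric in the Weyl law for the volume spectrum. Marques--Neves--Song \cite{MNS} obtained equidistribution by differentiating the widths along generic families of metrics. Song and Zhou applied this method to the cylindrical widths of \cite{Song}, which grow like $p\Area(S)$. Y. Li \cite{YLi}, building on \cite{Zhou,MN21}, had shown that for bumpy metrics these widths are areas of minimal hypersurfaces of index $p$. X. Li \cite{XLi} later adapted the argument of \cite{SZ} to certain non-compact manifolds, without the index asymptotics or a rate. We know of no other proof of the theorem.

We keep the general strategy of \cite{SZ}, and we rely on results that are also quoted there: the theorems of Song, Y. Li, White and Sharp stated in Section \ref{S:prelim}, and the Sard--Smale theorem. No result proved in \cite{SZ} or \cite{MNS} is used.

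\subsection*{Overview of the proof}

Two changes account for most of the simplification.

First, we enlarge the metric away from $S$ and leave $S$ alone, whereas \cite{SZ} enlarges it in thinner and thinner neighborhoods of $S$. We use a single path $g_t=e^{2t\psi/n}g_0$, where $\psi$ is comparable to $\dist(\cdot,S)^2$. The $p$-th cylindrical width $W_p(t)$ is then monotone in $t$, and its total increase is $O(p^{1/(n+1)})$. As in Struwe's monotonicity trick \cite{Struwe}, at almost every time $s$ we get $W_p'(s)=O(p^{1/(n+1)})$ along a subsequence. All geometric estimates are made in one such metric $g_s$. We therefore need no Lipschitz estimate for the widths, no uniformity of constants in the metric, and no balancing of scales.

Second, we show that $W_p'(s)=\int\psi\,dV$ for \emph{every} sum $V$ of minimal hypersurfaces, each equal to $S$ or disjoint from it, with mass $W_p(s)$. Multiplicities are allowed, and the proof is a countability argument. The formula applies in particular to a limit $V$ of Y. Li's hypersurfaces for bumpy metrics tending to $g_s$, and forces $V$ to concentrate on $S$. The approximating hypersurfaces then concentrate as well, and they already have multiplicity one and index $p$. In \cite{SZ} these two properties have to pass to the limit. This calls for a Jacobi field argument, a Banach submanifold of $1$-sided hypersurfaces with degenerate stable double cover, and the differentiability of first eigenvalues. None of these appears here.

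Finally, a countable covering replaces the finiteness argument and the induction over stable hypersurfaces in \cite{SZ}.

\subsection*{Organization}

Section \ref{S:prelim} states the quoted results and constructs the limit varifolds. Section \ref{S:constancy} bounds the $\F$-distance to $S$ by the $L^2$ height. Section \ref{S:deform} contains the deformation argument, and Section \ref{S:scarring} the proof of Theorem \ref{T:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Minimal hypersurfaces for varying metrics}

Let $\Met$ be the space of smooth metrics on $M$, and $\Met^{(4)}$ the space of $C^4$ metrics. A minimal hypersurface is \emph{non-degenerate} if it has no non-zero Jacobi field, and \emph{strictly stable} if it is stable and non-degenerate. A metric is \emph{bumpy} if all its closed immersed minimal hypersurfaces are non-degenerate.

Let $\mathcal P$ be the space of pairs $(g,\Gamma)$, where $g\in\Met$ and $\Gamma$ is a connected $g$-minimal hypersurface, with the $C^\infty$ topology. Suppose that $\Gamma$ is non-degenerate. By the implicit function theorem, an open neighborhood of $(g,\Gamma)$ in $\mathcal P$ is the graph of a continuous map $g'\mapsto\Gamma(g')$, defined on an open subset of $\Met$ and smooth along smooth paths of metrics. After shrinking the domain, each $\Gamma(g')$ is non-degenerate, isotopic to $\Gamma$, and of the same index as $\Gamma$. We call such a map a \emph{branch}. Since $\mathcal P$ is second countable, we can fix a countable family $\mathcal B$ of branches whose graphs contain all non-degenerate pairs.

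\begin{theorem}[White {\cite[Theorem 2.1]{White91}, \cite[Theorem 2.1]{White17}}]\label{T:White}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $\beta\in(0,1)$. The pairs $(\gamma,\Gamma)$, where $\gamma\in\Met^{(4)}$ and $\Gamma$ is a connected $\gamma$-minimal hypersurface of class $C^{2,\beta}$, form a second countable $C^2$ Banach manifold $\mathfrak M$. Locally it is a submanifold of the product of $\Met^{(4)}$ with a space of normal graphs. The projection $\Pi:\mathfrak M\to\Met^{(4)}$ is a $C^2$ Fredholm map of index $0$, and $\ker d\Pi\neq0$ exactly where $\Gamma$ is degenerate.
\item Bumpy metrics are residual, hence dense, in $\Met$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharp {\cite[Theorems 2.3 and A.6]{Sharp}}]\label{T:Sharp}
Let $\gamma_i\to g$ in $\Met$, and let $\Sigma_i$ be connected $\gamma_i$-minimal hypersurfaces with bounded area and index. Then a subsequence converges as varifolds to a positive integer multiple of a connected $g$-minimal hypersurface. The convergence is smooth and graphical away from finitely many points.
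\end{theorem}

\subsection{Cylindrical widths}

From now until Section \ref{S:scarring}, $S\subset M$ is a fixed connected $2$-sided hypersurface. Let $\Met_S\subset\Met$ be the set of metrics for which $S$ is minimal and strictly stable. Cut $M$ along $S$ and choose a resulting component $\hat M$ with non-empty boundary. Its boundary consists of one or two copies of $S$. For $g\in\Met_S$, Song's \emph{cylindrical $p$-width} is
\[
\tilde\omega_p(g)=\lim_{L\to\infty}\omega_p\big(\hat M\cup(\partial\hat M\times[0,L])\big).
\]
Here $\hat M$ carries $g$, the cylinder carries the product metric, and $\omega_p$ is the infimum over $p$-sweepouts of the supremum of the mass \cite{MN17,Song}. The class of sweepouts does not depend on $g$. Comparing masses gives, for $\lambda\geq1$,
\begin{equation}\label{E:compare}
g\leq\lambda^2g'\quad\Longrightarrow\quad\tilde\omega_p(g)\leq\lambda^n\,\tilde\omega_p(g').
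\end{equation}
Thus $\tilde\omega_p$ is monotone and continuous on $\Met_S$.

\begin{theorem}\label{T:widths}
Let $g\in\Met_S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Song \cite[Section 2.3]{Song})} There is a constant $C(g)$ such that for all $p\geq1$,
\[
p\Area_g(S)\leq\tilde\omega_p(g)\leq p\Area_g(S)+C(g)\,p^{\frac1{n+1}}.
\]
\item \textup{(Y. Li \cite[Theorem 5]{YLi})} If $g$ is bumpy, then for each $p\geq 1$ the interior of $\hat M$ contains a minimal hypersurface of area $\tilde\omega_p(g)$ and index $p$.
\end{enumerate}
\end{theorem}

Let $\mathcal V(g)$ be the set of finite sums $[\Gamma_1]+\dots+[\Gamma_l]$, repetitions allowed, in which each $\Gamma_j$ is a connected $g$-minimal hypersurface that is equal to $S$ or disjoint from $S$.

\begin{lemma}\label{L:limit}
Let $g\in\Met_S$ and $p\geq1$. There are metrics $\gamma_i\to g$ in $\Met_S$ and non-degenerate $\gamma_i$-minimal hypersurfaces $\Sigma_i$ of index $p$, disjoint from $S$, such that $[\Sigma_i]$ converges to some $V\in\mathcal V(g)$ with $\|V\|=\tilde\omega_p(g)$.
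\end{lemma}

\begin{proof}
Take bumpy metrics $\gamma_i\to g$. On a branch through $(g,S)$, the strictly stable hypersurfaces $S(\gamma_i)$ converge smoothly to $S$. After pulling back $\gamma_i$ by diffeomorphisms that tend smoothly to the identity and map $S$ to $S(\gamma_i)$, we may assume $\gamma_i\in\Met_S$. Let $\Sigma_i$ be given by Theorem \ref{T:widths}(b). Then $\|\Sigma_i\|\to\tilde\omega_p(g)$ by \eqref{E:compare}, and the monotonicity formula bounds the number of components of $\Sigma_i$. Applying Theorem \ref{T:Sharp} to each component, we get a subsequential limit $V=[\Gamma_1]+\dots+[\Gamma_l]$ of mass $\tilde\omega_p(g)$, with each $\Gamma_j$ connected and $g$-minimal.

Suppose that some $\Gamma_j\neq S$ meets $S$. Take a small disc in $\Gamma_j$ centered at a boundary point of the subset $\Gamma_j\cap S$. By the strong maximum principle, the disc has points on both sides of $S$. Since $n\geq2$, two such points can be joined by an arc in the disc along which the convergence is smooth. For large $i$ this arc lifts to a nearby arc in $\Sigma_i$, which must meet $S$. This is a contradiction, so $V\in\mathcal V(g)$.
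\end{proof}

\section{A constancy theorem in terms of the height}\label{S:constancy}

The next estimate is a variant of \cite[Theorem 2.1]{SZ}, and the use of a Poisson equation on $S$ is taken from there. Inequality \eqref{E:tilt} is the classical bound of the tilt by the height; see \cite[\S22]{Simon}.

\begin{theorem}\label{T:constancy}
Suppose that $S$ is minimal in $(M,g)$, and let $\rho=\dist_g(\cdot,S)$. There is a constant $C$ such that every non-zero stationary $n$-varifold $V$ in $(M,g)$ satisfies
\[
\F\Big(\frac{[S]}{\|S\|},\frac{V}{\|V\|}\Big)\leq C\Big(\frac1{\|V\|}\int\rho^2\,dV\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Assume $\|V\|=1$. Constants depend only on $g$, $S$ and the metric fixed on $G_n(M)$. On a tubular neighborhood of $S$, let $r$ be the signed distance and $\pi$ the nearest point projection to $S$. Let $\chi$ be a cutoff function supported there and equal to $1$ near $N=\{\rho\leq\epsilon\}$, for some $\epsilon>0$. For $(x,P)\in G_n(M)$, let $\theta(x,P)$ be the length of the projection of $\nabla r(x)$ to $P$ if $x\in N$, and let $\theta=0$ otherwise. Over $N$, $\theta$ is the sine of the angle between $P$ and $\nabla r(x)^\perp$, so
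\begin{equation}\label{E:distance}
\dist\big((x,P),(\pi(x),T_{\pi(x)}S)\big)\leq C(\rho+\theta)\qquad\text{for }x\in N.
\end{equation}

Since $S$ is minimal, the smooth function $(x,P)\mapsto\Div_P\nabla r$ vanishes on the tangent planes of $S$. By \eqref{E:distance}, over $N$ we have
\[
\Div_P(\chi r\nabla r)=\theta^2+r\Div_P\nabla r\geq\theta^2-C\rho(\rho+\theta)\geq\tfrac12\theta^2-C\rho^2.
\]
The resulting lower bound also holds off $N$, where $\rho\geq\epsilon$. Stationarity gives
\begin{equation}\label{E:tilt}
\int\theta^2\,dV\leq C\int\rho^2\,dV.
\end{equation}

Now let $f:G_n(M)\to[-1,1]$ have $\Lip(f)\leq1$, and let $\bar f$ be the average of $f(y,T_yS)$ over $y\in S$. Since $S$ is connected, Schauder theory gives a function $u$ on $S$ with
\[
\Delta_Su(y)=f(y,T_yS)-\bar f,\qquad\|u\|_{C^2(S)}\leq C.
\]
The vector field $Y=\nabla(\chi\cdot u\circ\pi)$ has $\|Y\|_{C^1}\leq C$. If $x\in N$ and $\{e_i\}$ is an orthonormal basis of $P$, the chain rule gives
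\[
\Div_PY=\Big\langle\Hess_Su(\pi(x)),\sum_i d\pi(e_i)\otimes d\pi(e_i)\Big\rangle+\Big\langle\nabla_Su(\pi(x)),\sum_i\nabla d\pi(e_i,e_i)\Big\rangle.
\]
The two sums are smooth in $(x,P)$ and independent of $u$. On a tangent plane of $S$, the first is the inverse metric of $S$ and the second is zero. So \eqref{E:distance} yields $|\Div_PY-\Delta_Su(\pi(x))|\leq C(\rho+\theta)$. As $\Lip(f)\leq 1$, it also yields
\[
|f(x,P)-\bar f-\Div_PY|\leq C(\rho+\theta).
\]
Again this remains true off $N$, where $\rho\geq\epsilon$. By stationarity, the Cauchy--Schwarz inequality and \eqref{E:tilt},
\[
|V(f)-\bar f|\leq C\int(\rho+\theta)\,dV\leq C\Big(\int\rho^2\,dV\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Monotone deformation and approximation by minimal hypersurfaces}\label{S:deform}

In this section we fix $g\in\Met_S$ and a neighborhood $\mathcal U$ of $g$ in $\Met$. We also fix a smooth function $\psi$ on $M$ that is positive on $M\setminus S$ and equal to $\dist_g(\cdot,S)^2$ near $S$.

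We first choose the path of metrics. The transversality argument is of the kind used in \cite[Lemma 2]{MNS}. To keep all metrics smooth we use a Banach space of smooth perturbations, a device that goes back to Floer \cite{Floer}.

\begin{lemma}\label{L:path}
There are $\tau>0$ and $g_0\in\Met$ such that the metrics
\[
g_t=e^{2t\psi/n}g_0,\qquad t\in[0,\tau],
\]
have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $t$, $g_t\in\mathcal U\cap\Met_S$ and $\Area_{g_t}(S)=\Area_g(S)$.
\item For almost every $t$, all connected $g_t$-minimal hypersurfaces disjoint from $S$ are non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $C^4$ symmetric $2$-tensors with compact support in $M\setminus S$. Among them choose smooth ones $h_1,h_2,\dots$ with $C^4$-dense span, scaled so that $\|h_j\|_{C^j}\leq1$. For $a\in\ell^1$ set
\[
G(a,t)=e^{2t\psi/n}\Big(g+\sum_ja_jh_j\Big).
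\]
This tensor is smooth, and depends continuously on $(a,t)$ in the $C^\infty$ topology. It agrees with $g$ to first order along $S$, so it keeps $S$ minimal and preserves its area. Hence there are an open ball $B\subset\ell^1$ around $0$ and $\tau>0$ such that (a) holds for $g_t=G(a,t)$ whenever $a\in B$.

Let $\mathfrak M'\subset\mathfrak M$ be the open set where $\Gamma\cap S=\varnothing$. We claim that the smooth map $G:B\times(0,\tau)\to\Met^{(4)}$ is transverse to $\Pi|_{\mathfrak M'}$. Let $(\gamma,\Gamma)\in\mathfrak M'$ with $\gamma=G(a,t)$, and let $E$ be the sum of the images of $dG$ and $d\Pi$ at these points. It is closed, because the image of $d\Pi$ is closed and has finite codimension. It contains every $e^{2t\psi/n}h_j$, and hence every $C^4$ tensor supported in $M\setminus S$. It also contains every $C^4$ tensor $h$ supported in $M\setminus\Gamma$, because $\sigma\mapsto(\gamma+\sigma h,\Gamma)$ is a curve in $\mathfrak M'$. These two open sets cover $M$, so a partition of unity proves the claim.

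It follows that the fiber product
\[
\mathfrak N=\{(a,t,z)\in B\times(0,\tau)\times\mathfrak M' : G(a,t)=\Pi(z)\}
\]
is a second countable $C^2$ Banach manifold. Its projection to $B\times(0,\tau)$ is Fredholm of index $0$, like $\Pi$, so its projection to $B$ is a $C^2$ Fredholm map of index $1$. By the Sard--Smale theorem \cite{Smale}, such a map has a regular value $a\in B$. Set $g_t=G(a,t)$. The fiber $\mathcal C$ over $a$ is a second countable $C^2$ manifold of dimension one, possibly empty. If $(a,t,z)\in\mathcal C$ and $z$ is degenerate, take $0\neq v\in\ker d\Pi_z$. Then $(0,0,v)$ spans the tangent line of $\mathcal C$, so $(a,t,z)$ is a critical point of the function $t$ on $\mathcal C$. Sard's theorem now gives (b).
\end{proof}

Fix this path. The derivative formula below involves no min-max theory. It is an analogue for paths of the countability of areas used in \cite{IMN}.

\begin{lemma}\label{L:derivative}
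Let $W:[0,\tau]\to\R$ be nondecreasing. For almost every $t$,
\[
W'(t)=\int\psi\,dV\qquad\text{for all }V\in\mathcal V(g_t)\text{ with }\|V\|=W(t).
\]
\end{lemma}

\begin{proof}
Each finite list of branches $\Gamma_1,\dots,\Gamma_l\in\mathcal B$, repetitions allowed, defines a smooth function
\[
b(t)=\sum_j\Area_{g_t}\big(\Gamma_j(g_t)\big)
\]
on an open subset of $(0,\tau)$. The $g_t$-area element of a hypersurface is $e^{t\psi}$ times its $g_0$-area element, and $\Gamma_j(g_t)$ is $g_t$-minimal. Hence $b'(t)=\sum_j\int_{\Gamma_j(g_t)}\psi$.

A zero of $W-b$ at which the derivative exists and does not vanish is an isolated zero, so there are countably many such zeros. There are also countably many functions $b$, and $W$ is differentiable almost everywhere. Thus, for almost every $t$, every $b$ with $b(t)=W(t)$ has $b'(t)=W'(t)$.

By Lemma \ref{L:path}(b) and the strict stability of $S$, for almost every $t$ each $V\in\mathcal V(g_t)$ equals $\sum_j[\Gamma_j(g_t)]$ for some list of branches in $\mathcal B$. The corresponding function satisfies $b(t)=\|V\|$ and $b'(t)=\int\psi\,dV$. The lemma follows.
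\end{proof}

\begin{theorem}\label{T:deform}
Let $0<\alpha<\frac n{2(n+1)}$ and $m\geq1$. There are $g'\in\mathcal U\cap\Met_S$ and a non-degenerate $g'$-minimal hypersurface $\Sigma$, disjoint from $S$, such that in the metric $g'$
\begin{equation}\label{E:goal}
\|\Sigma\|>m,\qquad
\Big|\frac{\ind(\Sigma)}{\|\Sigma\|}-\frac1{\|S\|}\Big|<\frac1m,\qquad
\F\Big(\frac{[S]}{\|S\|},\frac{[\Sigma]}{\|\Sigma\|}\Big)<\|\Sigma\|^{-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Let $A=\Area_g(S)$ and $W_p(t)=\tilde\omega_p(g_t)$. Since $\psi\geq0$, each $W_p$ is nondecreasing by \eqref{E:compare}. Theorem \ref{T:widths}(a), applied to $g_0$ and $g_\tau$, gives a constant $C_0$ with
\begin{equation}\label{E:Weyl}
pA\leq W_p(0)\leq W_p(\tau)\leq pA+C_0\,p^{\frac1{n+1}}\qquad\text{for all }p.
\end{equation}
A nondecreasing function $W$ satisfies $\int_0^\tau W'\leq W(\tau)-W(0)$. So by Fatou's lemma,
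\[
\int_0^\tau\liminf_{p\to\infty}\,p^{-\frac1{n+1}}\,W_p'(t)\,dt\leq C_0.
\]
Fix $s\in(0,\tau)$ at which the integrand is finite and the conclusion of Lemma \ref{L:derivative} holds for every $W_p$. Below, $C$ denotes constants that may depend on $g_s$ but not on $p$.

Let $V_p\in\mathcal V(g_s)$ be the varifold of mass $W_p(s)$ given by Lemma \ref{L:limit}. For infinitely many $p$,
\[
\int\dist_{g_s}(\cdot,S)^2\,dV_p\leq C\int\psi\,dV_p=C\,W_p'(s)\leq C\,p^{\frac1{n+1}}.
\]
By \eqref{E:Weyl} we have $\|V_p\|/p\to A$. For these $p$, Theorem \ref{T:constancy} in the metric $g_s$ therefore bounds the $\F$-distance from $V_p/\|V_p\|$ to $[S]/\|S\|$ by $Cp^{-\frac n{2(n+1)}}$. Since $\alpha<\frac n{2(n+1)}$, we can fix one $p$ with
\[
\|V_p\|>m,\qquad
\Big|\frac p{\|V_p\|}-\frac1A\Big|<\frac1m,\qquad
\F\Big(\frac{[S]}{\|S\|},\frac{V_p}{\|V_p\|}\Big)<\|V_p\|^{-\alpha}.
\]

By Lemma \ref{L:limit}, $V_p$ is the limit of non-degenerate $\gamma_i$-minimal hypersurfaces $\Sigma_i$ of index $p$, disjoint from $S$, where $\gamma_i\to g_s$ in $\Met_S$. The varifold $[S]$ computed with $\gamma_i$ also converges to the one computed with $g_s$. The three inequalities above are strict, so $g'=\gamma_i$ and $\Sigma=\Sigma_i$ satisfy \eqref{E:goal} for large $i$. We may assume that $\mathcal U$ is open, and then $\gamma_i\in\mathcal U$ for large $i$.
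\end{proof}

\section{Generic scarring along stable hypersurfaces}\label{S:scarring}

\begin{proof}[Proof of Theorem \ref{T:main}]
Consider a branch $g\mapsto S(g)$ in $\mathcal B$ consisting of $2$-sided, strictly stable hypersurfaces, and let $\mathcal D$ be its domain. For an integer $m\geq1$, let $\mathcal O_m$ be the set of $g\in\mathcal D$ that admit a non-degenerate minimal hypersurface $\Sigma$, disjoint from $S(g)$, satisfying \eqref{E:goal} with $S=S(g)$.

The set $\mathcal O_m$ is open. Indeed, when the components of $\Sigma$ are continued along branches to nearby metrics, they keep their indices and stay disjoint from each other and from $S(\cdot)$. The other quantities in \eqref{E:goal} vary continuously.

The set $\mathcal O_m$ is also dense in $\mathcal D$. Given $g\in\mathcal D$, apply Theorem \ref{T:deform} to $S=S(g)$. It gives metrics $g'\in\Met_S$ arbitrarily close to $g$. Since the graph of the branch is open in $\mathcal P$, we have $S(g')=S$ once $g'$ is close enough, and then $g'\in\mathcal O_m$.

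Thus $\mathcal D\setminus\mathcal O_m$ is nowhere dense in $\Met$. Remove these sets, for all $m$ and all of the countably many such branches, from the set of bumpy metrics. By Theorem \ref{T:White}(b), what remains is residual. Let $g$ belong to it, and let $S\subset(M,g)$ be a connected, $2$-sided, stable minimal hypersurface. As $g$ is bumpy, $S$ is strictly stable, so $(g,S)$ lies on one of the branches considered. For that branch, $g\in\mathcal O_k$ for every $k$. The corresponding hypersurfaces $\Sigma_k$ satisfy $(i)$--$(iv)$.
\end{proof}

\end{document}
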